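\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bD}{\mathbf{D}_{\circ}}
\newcommand{\ch}{\mathbf{1}}
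\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\gradc}{\nabla_{\{|\bu|>0\}}c}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\meas}{meas}

\title[A short existence proof for miscible displacement]{A short existence
proof for miscible displacement with zero molecular diffusion and singular wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Droniou and Talbot proved that the Peaceman model of incompressible miscible
displacement has a weak solution when the molecular diffusion is zero and the
wells are measures. This article gives a simpler proof. A Galerkin method in an
entropy variable produces approximate solutions without altering the wells or
the dispersion tensor, so that only one limit is taken and no parabolic
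existence theory is needed. The strong convergence of the Darcy velocity
follows from the classical div--curl lemma, applied at each fixed time. The
argument also removes the regularity assumption on the permeability and the
convexity assumptions on the viscosity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Peaceman model}

Two miscible incompressible fluids move through a porous reservoir
$\Om\subset\RR^d$, $d=2$ or $3$, during a time interval $(0,T)$. Without
gravity, the pressure $p$, the Darcy velocity $\bu$ and the concentration $c$
of the invading fluid satisfy, in $Q=\Om\times(0,T)$, the system \cite{pe77}
\begin{subequations}\label{eq:model}
\begin{gather}
\bu=-\frac{\bK}{\mu(c)}\nabla p,\qquad \dive\bu=q^I-q^P,\qquad
\int_\Om p\ud x=0,\\
\Phi\partial_tc-\dive\big(\bD(x,\bu)\nabla c-c\bu\big)+q^Pc=q^I\hat c,
\end{gather}
together with
\begin{equation}
\bu\cdot\mathbf n=\bD(x,\bu)\nabla c\cdot\mathbf n=0
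\ \text{ on }\partial\Om\times(0,T),\qquad c(\cdot,0)=c_0.
\end{equation}
\end{subequations}
Here $\bK$ is the permeability, $\Phi$ the porosity and $\mu$ the viscosity.
Fluid of concentration $\hat c$ is injected at rate $q^I$, and the mixture is
extracted at rate $q^P$. When the molecular diffusion coefficient $d_m$ is
zero, Peaceman's tensor reduces to
\begin{equation}\label{eq:peaceman}
\bD(x,\bu)=\Phi(x)\Big(d_t|\bu|\,\mathbf I
+(d_l-d_t)\frac{\bu\otimes\bu}{|\bu|}\Big),\qquad \bD(x,0)=0,
\end{equation}
with $d_l,d_t>0$. The concentration equation then degenerates wherever the
fluid is at rest. The wells are points or curves, so $q^I$ and $q^P$ are
measures and $\bu$ need not be square integrable.

\subsection{Contribution and earlier work}

For $d_m>0$ and regular wells, existence is due to Feng \cite{fe95} and to Chen
and Ewing \cite{ce99}. Fabrie and Gallou\"et \cite{fg00} treat measure wells
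with a bounded diffusion-dispersion tensor, and Droniou and Talbot \cite{dt14}
allow Peaceman's unbounded tensor. Amirat and Ziani \cite{az04} reach $d_m=0$
for $L^2$ wells. Existence with both $d_m=0$ and measure wells is the main
theorem of Droniou and Talbot \cite{dt18}. We know of no proof other than
theirs.

Their proof rests on the existence theory for $d_m>0$ and takes three
successive limits, which remove a truncation of the tensor, a regularisation of
the wells and the molecular diffusion. To identify Darcy's law in the last
limit it combines local $W^{2,r}$ estimates, $BV$ estimates in time for
$\mu(c)$ and $1/\mu(c)$, a space-time compensated compactness lemma, and the
strict convexity of $\mu$ and $1/\mu$. Further arguments then give, in turn,
the strong convergence of the pressure, of its gradient and of the velocity.

Theorem \ref{th:main} below contains their theorem, and its proof uses none of
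these steps. Beyond textbook analysis it relies on two classical linear
results, Meyers' estimate and the div--curl lemma, both stated in Appendix
\ref{app:tools}. As a by-product, $\bK$ may be merely measurable and $\mu$ may
be any positive $C^1$ function.

Several ideas are borrowed. Amirat and Ziani \cite{az04} observed that a bound
on $\int_Q|\bu||\nabla c|^2$ gives compactness of the velocity, and brought
compensated compactness to this problem. The notion of solution and the
localisation away from the wells come from \cite{dt18}, and the splitting of
the dispersive flux into two square-integrable factors from \cite{dt14}. The
use of Meyers' estimate for measure wells, and the way in which $c$ is given
values on the wells, follow \cite{fg00}. Enforcing bounds by a change of
unknown is the boundedness-by-entropy method of Burger, Di Francesco,
Pietschmann and Schlake \cite{bdps10} and J\"ungel \cite{ju15}. It has been
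combined with Galerkin approximation for cross-diffusion systems; see
Braukhoff, Perugia and Stocker \cite{bps22} and the references there.

\subsection{Why is the proof shorter?}

There are two reasons. First, a Galerkin approximation of $c$ is smooth in
space, so it can be integrated against the true measures and the true tensor.
The usual obstacle is the loss of the bounds $0\le c\le1$. We keep them by
writing $c=e^w/(1+e^w)$ and approximating $w$.

Second, away from the wells and for any $C^1$ function $\beta$, both
$\dive(\beta(c)\bu)$ and $\curl(\bK^{-1}\beta(c)\bu)$ are bounded pointwise by
a multiple of $|\bu||\nabla c|$, which the dispersion controls. No derivative
of $\bK$ appears. The div--curl lemma therefore makes both $\bu_n$ and
$c_n\bu_n$ compact along a sequence of approximations. It follows that
$(c_n-c)\bu_n\to0$ strongly, although $c_n$ converges to $c$ only weakly. This
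product is exactly what controls $\bu_n-\bu$ in the linear pressure equation.

\section{Assumptions and main result}

\subsection{Assumptions on the data}

We assume the following, where $k_*$, $\phi_*$, $\alpha$ and $\Lambda$ are
positive constants and the inequalities hold for almost every $x$ or $(x,t)$
and all $\xi,\zeta\in\RR^d$. The reservoir satisfies
\begin{subequations}\label{hyp}
\begin{gather}
T>0,\quad \Om\subset\RR^d\text{ is open, bounded, connected and Lipschitz},
\quad d\in\{2,3\},\\
\bK\text{ is measurable and symmetric},\quad
k_*|\xi|^2\le\bK(x)\xi\cdot\xi\le k_*^{-1}|\xi|^2,\\
\Phi\text{ is measurable},\quad \phi_*\le\Phi(x)\le\phi_*^{-1}.
\end{gather}
The viscosity and the dispersion tensor satisfy
\begin{gather}
\mu\in C^1([0,1];(0,\infty)),\\
\begin{gathered}
\bD:\Om\times\RR^d\to\RR^{d\times d}\text{ is a Carath\'eodory function},\\
\bD(x,\zeta)\xi\cdot\xi\ge\alpha|\zeta||\xi|^2,\qquad
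|\bD(x,\zeta)\xi|\le\Lambda|\zeta||\xi|,
\end{gathered}\label{hyp:D}
\end{gather}
as is the case for \eqref{eq:peaceman}. The concentrations and the wells
satisfy
\begin{gather}
c_0\in L^\infty(\Om),\quad \hat c\in L^\infty(0,T;C(\ol\Om)),\quad
0\le c_0\le1,\quad 0\le\hat c\le1,\\
\begin{gathered}
q^I=a\nu,\quad q^P=b\nu,\quad a,b\in L^\infty(0,T;C(\ol\Om)),\quad a,b\ge0,\\
\nu\text{ is a finite nonnegative Radon measure on }\Om,\\
\meas(\supp\nu)=0,\qquad \nu\in(W^{1,\ell}(\Om))'\text{ for all }\ell>2,
\end{gathered}\label{hyp:wells}\\
\int_\Om(a-b)(x,t)\ud\nu(x)=0\quad\text{for a.e.\ }t\in(0,T).
\label{hyp:compat}
\end{gather}
\end{subequations}
After setting $a$, $b$ and $\hat c$ to zero on a null set of times, we may
assume that their bounds and \eqref{hyp:compat} hold for every $t\in[0,T]$.

We write $\omega=\Om\setminus\supp\nu$, an open set of full measure in $\Om$.
The space $W^{1,q}_\star(\Om)$ consists of the functions in $W^{1,q}(\Om)$ with
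zero mean, and $q'=q/(q-1)$. All Lebesgue exponents are at least $1$. We set
$(\curl\bz)_{ij}=\partial_iz_j-\partial_jz_i$ and
$(\xi\wedge\zeta)_{ij}=\xi_i\zeta_j-\xi_j\zeta_i$. The letter $C$ denotes
constants that depend only on the data and on the exponents in use; any other
dependence is shown by a subscript.

\subsection{The concentration gradient where the fluid moves}

The dispersion gives no control of $\nabla c$ on $\{\bu=0\}$. The weak
formulation therefore uses the following notion from \cite[Section 2.2]{dt18}.

\begin{definition}\label{def:grad}
Let $f\in L^2(Q)$ and $0\le v\in L^1(Q)$. The function $f$ has a
\emph{$\{v>0\}$-gradient} if there exist $f_n\in L^2(0,T;H^1(\Om))$,
$v_n\in L^1(Q)$, positive numbers $\eta_i\to0$ and $\chi_i\in L^2(Q)^d$ such
that, as $n\to\infty$,
\begin{itemize}
\item $f_n\weakto f$ weakly in $L^2(Q)$ and $v_n\to v$ a.e.\ in $Q$;
\item for each $i$, $\meas(\{v=\eta_i\})=0$ and
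$\ch_{\{v_n>\eta_i\}}\nabla f_n\weakto\chi_i$ weakly in $L^2(Q)^d$.
\end{itemize}
In that case $\nabla_{\{v>0\}}f$ is the function equal to $\chi_i$ on
$\{v>\eta_i\}$ for each $i$, and to $0$ on $\{v=0\}$.
\end{definition}

\begin{remark}
In \cite{dt18} the definition is worded for $v\in L^2(Q)$ but is applied to
$v=|\bu|$, so it has to be read as above. It also involves a choice of the
sequence $(f_n)$. Appendix \ref{app:grad}, which is not needed for the theorem,
shows that the gradient we construct is determined by $(p,\bu,c)$ alone, and
that it agrees with $\nabla c$ on $\{\bu\ne0\}$ when $c$ is regular.
\end{remark}

\subsection{Main result}

\begin{theorem}\label{th:main}
Assume \eqref{hyp}. Then \eqref{eq:model} has a weak solution, that is, a
triple $(p,\bu,c)$ with the following properties for all $q<2$, $r<4/3$, $s>4$
and $\ell>d$:
\begin{subequations}\label{sol}
\begin{gather}
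\begin{gathered}
c\in L^\infty(Q)\cap L^\infty(0,T;L^1(\Om,\nu)),\qquad
0\le c\le1\text{ a.e.\ in }Q,\\
0\le c(\cdot,t)\le1\quad\nu\text{-a.e., for a.e.\ }t\in(0,T),
\end{gathered}\label{sol:c}\\
\begin{gathered}
\Phi\partial_tc\in L^2(0,T;(W^{1,s}(\Om))'),\\
\Phi c\in C([0,T];(W^{1,s}(\Om))'),\qquad \Phi c(\cdot,0)=\Phi c_0,
\end{gathered}\label{sol:time}\\
\begin{gathered}
c\text{ has a $\{|\bu|>0\}$-gradient},\\
\bD(\cdot,\bu)\gradc\in L^2(0,T;L^r(\Om)^d),
\end{gathered}\label{sol:grad}\\
p\in L^\infty(0,T;W^{1,q}_\star(\Om)),\qquad
\bu=-\frac{\bK}{\mu(c)}\nabla p\in L^\infty(0,T;L^q(\Om)^d).\label{sol:pu}
\end{gather}
Here $\Phi\partial_tc$ stands for $\partial_t(\Phi c)$. Moreover, for all
$\varphi\in L^2(0,T;W^{1,s}(\Om))$,
\begin{multline}\label{sol:para}
\int_0^T\langle\Phi\partial_tc,\varphi\rangle\ud t
+\int_Q\big(\bD(x,\bu)\gradc-c\bu\big)\cdot\nabla\varphi\ud x\ud t\\
=\int_0^T\!\!\int_\Om(\hat ca-cb)\varphi\ud\nu\ud t,
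\end{multline}
and, for all $\psi\in L^1(0,T;W^{1,\ell}(\Om))$,
\begin{equation}\label{sol:ell}
-\int_Q\bu\cdot\nabla\psi\ud x\ud t=\int_0^T\!\!\int_\Om(a-b)\psi\ud\nu\ud t.
\end{equation}
\end{subequations}
\end{theorem}

\begin{remark}
The main theorem of \cite{dt18} is this statement for $q<\frac d{d-1}$,
$r<\frac{2d}{2d-1}$ and $s>2d$. These ranges equal ours for $d=2$ and are
contained in ours for $d=3$. It assumes in addition that $\bK$ is locally
Lipschitz outside a closed null set, and that $\mu\in C^2$ with $\mu''>0$ and
$(1/\mu)''>0$. The proof below also works for $d=1$, where $\bu$ is a bounded
primitive of $(a-b)\nu$ and the ranges become $q<\infty$, $r<2$ and $s>2$.
\end{remark}

\section{Approximate problems and their estimates}\label{sec:approx}

\subsection{Solving the pressure equation}

We first express the pressure and the velocity in terms of the concentration.
Let $\cC=\{\gamma\in L^\infty(\Om):0\le\gamma\le1\}$, with the $L^1$ distance.
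The matrices $\bK/\mu(\gamma)$, $\gamma\in\cC$, have common ellipticity bounds,
so Theorem \ref{th:meyers} applies to all of them with the same $q_0<2$ and the
same constants.

\begin{lemma}\label{lem:pressure}
Assume \eqref{hyp}. For $t\in[0,T]$ and $\gamma\in\cC$ there is a unique
$P(t,\gamma)\in\bigcap_{q<2}W^{1,q}_\star(\Om)$ such that
$\bU(t,\gamma):=-\frac{\bK}{\mu(\gamma)}\nabla P(t,\gamma)$ satisfies
\begin{equation}\label{eq:pressure}
-\int_\Om\bU(t,\gamma)\cdot\nabla\psi\ud x=\int_\Om(a-b)(\cdot,t)\psi\ud\nu
\qquad\forall\psi\in C^1(\ol\Om).
\end{equation}
Let $q\in(q_0,2)$, let $B$ be a ball with $\ol B\subset\omega$, and write
$P_i=P(t,\gamma_i)$ and $\bU_i=\bU(t,\gamma_i)$ for $\gamma_1,\gamma_2\in\cC$.
Then
\begin{align}
\norm{P(t,\gamma)}_{W^{1,q}(\Om)}+\norm{\bU(t,\gamma)}_{L^q(\Om)}&\le C,
\label{est:global}\\
\norm{P_1-P_2}_{W^{1,q}(\Om)}+\norm{\bU_1-\bU_2}_{L^q(\Om)}
&\le C\norm{(\gamma_1-\gamma_2)\bU_1}_{L^q(\Om)},\label{est:stab}\\
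\norm{\bU(t,\gamma)}_{L^2(B)}&\le C_B.\label{est:local}
\end{align}
The map $(P,\bU)$, with values in $W^{1,q}(\Om)\times L^q(\Om)^d$, is
measurable in $t$ and continuous in $\gamma$.
\end{lemma}

Since $\Om$ is bounded, \eqref{est:global} extends to every $q<2$.

\begin{proof}
\emph{Step 1: existence, uniqueness and \eqref{est:global}.}

Let $\psi\in C^1(\ol\Om)$. Testing $\nu\in(W^{1,q'}(\Om))'$ with
$(\psi^2+\delta)^{1/2}$ and letting $\delta\to0$ gives
$\int_\Om|\psi|\ud\nu\le C\norm{\psi}_{W^{1,q'}(\Om)}$. Hence $f\mapsto f\nu$
is a bounded linear map from $C(\ol\Om)$ to $(W^{1,q'}(\Om))'$. By
\eqref{hyp:compat} and Theorem \ref{th:meyers}, equation \eqref{eq:pressure}
has a unique solution in $W^{1,q}_\star(\Om)$, and \eqref{est:global} holds.
Uniqueness shows that this solution does not depend on $q\in(q_0,2)$. It is a
bounded linear function of $(a-b)(\cdot,t)\in C(\ol\Om)$, and is therefore
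measurable in $t$.

\emph{Step 2: proof of \eqref{est:stab}.}

Set $\bA_i=\bK/\mu(\gamma_i)$ and $\bR=(\bA_2-\bA_1)\nabla P_1$. Then
\[
|\bR|\le C|\gamma_1-\gamma_2||\bU_1|\qquad\text{and}\qquad
\bU_1-\bU_2=\bR-\bA_2\nabla(P_1-P_2).
\]
Subtracting the two equations \eqref{eq:pressure} gives
$\int_\Om\bA_2\nabla(P_1-P_2)\cdot\nabla\psi=\int_\Om\bR\cdot\nabla\psi$, and
\eqref{est:stab} follows from Theorem \ref{th:meyers}. By dominated
convergence, \eqref{est:stab} implies continuity at $\gamma_1$.

\emph{Step 3: proof of \eqref{est:local}.}

Write $P=P(t,\gamma)$, $\bU=\bU(t,\gamma)$ and $\bA=\bK/\mu(\gamma)$. Take
$\theta\in C_c^\infty(\omega)$ equal to $1$ on $B$. Since $\theta\nu=0$, using
$\theta\psi$ in \eqref{eq:pressure} gives
\[
\int_\Om\bA\nabla(\theta P)\cdot\nabla\psi\ud x
=\int_\Om P\,\bA\nabla\theta\cdot\nabla\psi\ud x
+\int_\Om\psi\,\bU\cdot\nabla\theta\ud x\qquad\forall\psi\in C^1(\ol\Om).
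\]
By \eqref{est:global} with $q=3/2$ and the embeddings
$W^{1,3/2}(\Om)\subset L^2(\Om)$ and $H^1(\Om)\subset L^3(\Om)$, the right-hand
side is bounded by $C_B\norm{\psi}_{H^1(\Om)}$. It vanishes for $\psi=1$,
because the left-hand side does. The Lax--Milgram theorem gives a solution of
this Neumann problem in $W^{1,2}_\star(\Om)$, of norm at most $C_B$. By
uniqueness in $W^{1,q}_\star(\Om)$ for $q\in(q_0,2)$, that solution differs
from $\theta P$ by a constant. Thus
$\norm{\nabla(\theta P)}_{L^2(\Om)}\le C_B$.
\end{proof}

\subsection{Approximating the concentration equation}

For $w\in\RR$, define
\[
S(w)=\log(1+e^w),\qquad \sigma(w)=S'(w)=\frac{e^w}{1+e^w},\qquad
h(w)=w\sigma(w)-S(w).
\]
Then $0<\sigma<1$, $0<\sigma'\le1$ and $h'(w)=w\sigma'(w)$. Since
$S(w)\ge\max(w,0)$ and $h$ is smallest at $0$,
\begin{equation}\label{eq:entropy}
yw\le S(w)\quad\text{for all }y\in[0,1],\qquad -\log2\le h(w)\le0.
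\end{equation}

Choose polynomials $w_n^0$, $n\ge1$, such that $\sigma(w_n^0)\to c_0$ in
$L^1(\Om)$. Since $\sigma$ is Lipschitz, it suffices to take $w_n^0$ within
$1/n$, in $L^1(\Om)$, of the bounded function
$\sigma^{-1}\big(\frac{nc_0+1}{n+2}\big)$. Let $V_n$ be the space spanned by
$w_n^0$ and the polynomials of degree at most $n$, and let
$\eps_n=(n+\norm{w_n^0}_{L^2(\Om)}^2)^{-1}$.

We look for an absolutely continuous $w_n:[0,T]\to V_n$ with $w_n(0)=w_n^0$
such that the functions
\[
c_n=\sigma(w_n),\qquad p_n(t)=P(t,c_n(t)),\qquad \bu_n(t)=\bU(t,c_n(t))
\]
satisfy, for almost every $t$ and all $\psi\in V_n$,
\begin{multline}\label{eq:galerkin}
\int_\Om\partial_t(\Phi c_n+\eps_nw_n)\psi\ud x
+\int_\Om\big(\bD(x,\bu_n)\nabla c_n-c_n\bu_n\big)\cdot\nabla\psi\ud x\\
=\int_\Om(\hat ca-c_nb)\psi\ud\nu.
\end{multline}
By construction $c_n(t)$ is smooth and $0<c_n<1$. The term $\eps_nw_n$ serves
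only to keep the mass matrix uniformly invertible. We denote the dissipation by
\[
\cE_n(t)=\int_\Om|\bu_n(x,t)||\nabla c_n(x,t)|^2\ud x.
\]

\begin{lemma}\label{lem:galerkin}
Assume \eqref{hyp}. For every $n$ there is such a function $w_n$, and
\begin{equation}\label{est:energy}
\sup_{t\in[0,T]}\eps_n\norm{w_n(t)}_{L^2(\Om)}^2+\int_0^T\cE_n(t)\ud t\le C.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: existence.}

In an $L^2(\Om)$-orthonormal basis $(e_j)$ of $V_n$, \eqref{eq:galerkin} is a
system of ordinary differential equations $M(w)\dot w=F(t,w)$. The matrix
$M_{jk}(w)=\int_\Om(\Phi\sigma'(w)+\eps_n)e_je_k\ud x$ is continuous in $w$ and
satisfies $M\ge\eps_n\mathbf I$. By \eqref{hyp:D}, the map
$\bv\mapsto\bD(\cdot,\bv)$ is continuous from $L^1$ to $L^1$. Lemma
\ref{lem:pressure} and the equivalence of norms on $V_n$ then show that $F$ is
measurable in $t$ and continuous in $w$, with $|F(t,w)|\le C_n(1+|w|)$.
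Carath\'eodory's existence theorem and Gronwall's lemma give a solution on the
whole of $[0,T]$.

\emph{Step 2: proof of \eqref{est:energy}.}

Take $\psi=w_n(t)$ in \eqref{eq:galerkin}. By \eqref{eq:pressure}, the
convection term is
\[
-\int_\Om c_n\bu_n\cdot\nabla w_n\ud x=-\int_\Om\bu_n\cdot\nabla S(w_n)\ud x
=\int_\Om(a-b)S(w_n)\ud\nu.
\]
Therefore, using \eqref{eq:entropy},
\begin{multline*}
\frac{\mathrm d}{\mathrm dt}\int_\Om\Big(\Phi h(w_n)+\frac{\eps_n}2w_n^2\Big)\ud x
+\int_\Om\bD(x,\bu_n)\nabla c_n\cdot\nabla w_n\ud x\\
=\int_\Om\Big(a\big(\hat cw_n-S(w_n)\big)-b\,h(w_n)\Big)\ud\nu
\le\log2\int_\Om b\ud\nu.
\end{multline*}
Since $\nabla w_n=\nabla c_n/\sigma'(w_n)$ and $0<\sigma'\le1$, the second
integral on the left is at least $\alpha\cE_n(t)$. Integrate in time, and
recall that $h$ is bounded and that $\eps_n\norm{w_n^0}_{L^2(\Om)}^2\le1$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

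We assume \eqref{hyp} throughout this section, and do not relabel subsequences.

\subsection{Compactness at a fixed time}

The following lemma is the heart of the proof. It concerns only the pressure
equation, and says that a concentration with bounded dissipation cannot
oscillate where the fluid moves.

\begin{lemma}\label{lem:key}
Fix $t\in[0,T]$. Let $\gamma_n\in\cC\cap H^1(\Om)$ and
$\bv_n=\bU(t,\gamma_n)$ satisfy
\[
\gamma_n\weakto\gamma\ \text{ in $L^\infty(\Om)$ weak-$*$},\qquad
\sup_n\int_\Om|\bv_n||\nabla\gamma_n|^2\ud x<\infty.
\]
Then $(\gamma_n-\gamma)\bv_n\to0$ strongly in $L^1(\Om)^d$.
\end{lemma}

\begin{proof}
\emph{Step 1: for each $\beta\in C^1([0,1])$, the sequence
$\bz_n=\beta(\gamma_n)\bv_n$ is relatively compact in $L^1(\Om)^d$.}

Let $B$ be a ball with $\ol B\subset\omega$, and set $\pi_n=P(t,\gamma_n)$. By
\eqref{est:local}, $(\bv_n)$ and $(\bz_n)$ are bounded in $L^2(B)^d$. In $B$ we
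have $\dive\bv_n=0$ and $\bK^{-1}\bz_n=-(\beta/\mu)(\gamma_n)\nabla\pi_n$. The
product rule for an $H^1$ function and an $L^2$ field gives, in
$\mathcal D'(B)$,
\[
\dive\bz_n=\beta'(\gamma_n)\nabla\gamma_n\cdot\bv_n,\qquad
\curl(\bK^{-1}\bz_n)=-(\beta/\mu)'(\gamma_n)\,\nabla\gamma_n\wedge\nabla\pi_n.
\]
Since $|\nabla\pi_n|\le C|\bv_n|$, both right-hand sides are bounded pointwise
by $C_\beta|\bv_n||\nabla\gamma_n|$. By H\"older's inequality,
\[
\big\lVert|\bv_n||\nabla\gamma_n|\big\rVert_{L^{4/3}(B)}
\le\norm{\bv_n}_{L^2(B)}^{1/2}
\Big(\int_\Om|\bv_n||\nabla\gamma_n|^2\ud x\Big)^{1/2},
\]
which is bounded. As $d\le3$, $H^1_0(B)$ embeds compactly in $L^4(B)$, and so
$L^{4/3}(B)$ embeds compactly in $H^{-1}(B)$. Hence $(\dive\bz_n)$ and
$(\curl(\bK^{-1}\bz_n))$ are relatively compact in $H^{-1}(B)$.

Suppose that $\bz_n\weakto\bz$ in $L^2(B)^d$ along a subsequence. Theorem
\ref{th:divcurl}, applied to $\bz_n-\bz$ and $\bK^{-1}(\bz_n-\bz)$, shows that
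for every nonnegative $\theta\in C_c^\infty(B)$,
\[
k_*\int_B\theta|\bz_n-\bz|^2\ud x
\le\int_B\theta\,(\bz_n-\bz)\cdot\bK^{-1}(\bz_n-\bz)\ud x\to0.
\]
Cover $\omega$ by countably many such balls. By a diagonal argument, every
subsequence of $(\bz_n)$ has a further subsequence that converges almost
everywhere in $\omega$, and so almost everywhere in $\Om$. By
\eqref{est:global} it is bounded in $L^{3/2}(\Om)^d$, and Vitali's theorem
gives convergence in $L^1(\Om)^d$.

\emph{Step 2: conclusion.}

Apply Step 1 with $\beta(y)=1$ and with $\beta(y)=y$. Every subsequence has a
further subsequence along which $\bv_n\to\bv$ and $\gamma_n\bv_n\to\bz$ in
$L^1(\Om)^d$, for some $\bv$ and $\bz$. The first convergence and the weak-$*$
convergence of $\gamma_n$ force $\bz=\gamma\bv$. Thus
$(\gamma_n-\gamma)\bv_n\to0$ along this subsequence, and hence along the whole
sequence.
\end{proof}

\subsection{Extracting the limit}

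Let $\psi$ be a polynomial and let $n\ge\deg\psi$. By \eqref{hyp:D},
\eqref{est:global} and the Cauchy--Schwarz inequality, the $L^1(\Om)$ norm of
$\bD(\cdot,\bu_n)\nabla c_n$ at time $t$ is at most $C\cE_n(t)^{1/2}$. Equation
\eqref{eq:galerkin} therefore gives
\[
\Big|\frac{\mathrm d}{\mathrm dt}\int_\Om(\Phi c_n+\eps_nw_n)\psi\ud x\Big|
\le C_\psi\big(1+\cE_n(t)^{1/2}\big).
\]
By \eqref{est:energy} the right-hand side is bounded in $L^2(0,T)$, and
$\norm{\eps_nw_n(t)}_{L^2(\Om)}\le C\eps_n^{1/2}\to0$. The Arzel\`a--Ascoli
theorem and a diagonal argument over the monomials give a subsequence along
which $\int_\Om\Phi c_n(t)\psi\ud x$ converges uniformly on $[0,T]$, for every
polynomial $\psi$. The functions $\Phi\psi$ are dense in $L^1(\Om)$ and
$0<c_n<1$, so there is a weak-$*$ continuous $c:[0,T]\to\cC$ such that
\begin{equation}\label{cv:c}
c_n(t)\weakto c(t)\quad\text{in $L^\infty(\Om)$ weak-$*$, for every }t\in[0,T].
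\end{equation}
In particular $c(0)=c_0$. By Pettis' theorem $c$ is measurable with values in
$L^2(\Om)$, so it defines an element of $L^\infty(Q)$. By dominated
convergence, $c_n\weakto c$ weakly in $L^2(Q)$.

We now \emph{define}
\[
p(t)=P(t,c(t)),\qquad \bu(t)=\bU(t,c(t)).
\]
By Lemma \ref{lem:pressure} these functions are measurable in $t$ and satisfy
\eqref{sol:pu}. For $\ell>d$ we have $\ell'<2$ and
$W^{1,\ell}(\Om)\subset C(\ol\Om)$, so \eqref{eq:pressure} extends by density
to $\psi\in W^{1,\ell}(\Om)$. This proves \eqref{sol:ell}.

\subsection{Strong convergence of the velocity}

\begin{lemma}\label{lem:strong}
Along the subsequence in \eqref{cv:c},
\[
(c_n-c)\bu_n\to0,\qquad \bu_n\to\bu,\qquad \nabla p_n\to\nabla p,\qquad
c_n\bu_n\to c\bu
\]
strongly in $L^q(Q)^d$ for all $q<2$.
\end{lemma}

\begin{proof}
Let $\delta_n(t)=\norm{(c_n(t)-c(t))\bu_n(t)}_{L^1(\Om)}$, which is at most $C$
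by \eqref{est:global}. Fix $N>0$. For every $t$,
\[
\delta_n(t)\,\ch_{\{\cE_n\le N\}}(t)\to0.
\]
Indeed, this is trivial if $\cE_n(t)\le N$ for only finitely many $n$.
Otherwise it follows from \eqref{cv:c} and Lemma \ref{lem:key}, applied along
those $n$. By dominated convergence, Chebyshev's inequality and
\eqref{est:energy},
\[
\limsup_{n\to\infty}\int_0^T\delta_n(t)\ud t
\le C\sup_n\meas(\{\cE_n>N\})\le\frac CN.
\]
Since $N$ is arbitrary, $(c_n-c)\bu_n\to0$ in $L^1(Q)^d$. This sequence is
bounded in $L^q(Q)^d$ for every $q<2$, so by interpolation it tends to $0$ in
each of these spaces. Estimate \eqref{est:stab}, with $\gamma_1=c_n(t)$ and
$\gamma_2=c(t)$, now gives the convergence of $\bu_n$ and $\nabla p_n$.
Finally, $c_n\bu_n=(c_n-c)\bu_n+c\bu_n\to c\bu$.
\end{proof}

\subsection{Taking the limit in the concentration equation}\label{ssec:limit}

By Lemma \ref{lem:strong}, estimate \eqref{est:energy} and the bounds
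$0<c_n<1$, we may extract once more so that
\begin{gather}
\bu_n\to\bu\quad\text{and}\quad\nabla p_n\to\nabla p\quad\text{a.e.\ in }Q,
\label{cv:ae}\\
\bG_n:=|\bu_n|^{1/2}\nabla c_n\weakto\bG\quad\text{weakly in }L^2(Q)^d,
\label{cv:G}\\
c_n\weakto c^\nu\quad\text{weakly in }L^2(Q,\nu\otimes\mathrm dt),
\label{cv:wells}
\end{gather}
where $c^\nu$ is a Borel function with values in $[0,1]$. The set $\supp\nu$ is
Lebesgue-null, so we may set $c=c^\nu$ on $\supp\nu\times(0,T)$ without
affecting anything proved so far. Then \eqref{sol:c} holds.

Define $\bg=|\bu|^{-1/2}\bG$ on $\{\bu\ne0\}$ and $\bg=0$ on $\{\bu=0\}$. The
next lemma identifies every limit that involves $\nabla c_n$.

\begin{lemma}\label{lem:weights}
Let $Y_n:Q\to\RR$ be measurable functions such that $Y_n\to Y$ almost
everywhere and $|Y_n|\le\kappa|\bu_n|$ for some constant $\kappa$. Then
$Y_n\nabla c_n\weakto Y\bg$ weakly in $L^1(Q)^d$.
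\end{lemma}

\begin{proof}
Let $Z_n=|\bu_n|^{-1/2}Y_n$ and $Z=|\bu|^{-1/2}Y$, each taken to be $0$ where
the corresponding velocity vanishes. Then $Z_n\to Z$ almost everywhere: this is
clear from \eqref{cv:ae} on $\{\bu\ne0\}$, and follows from
$|Z_n|\le\kappa|\bu_n|^{1/2}$ on $\{\bu=0\}$. The same inequality bounds
$(Z_n)$ in $L^3(Q)$, so $Z_n\to Z$ in $L^2(Q)$ by Vitali's theorem. With
\eqref{cv:G}, this gives $Y_n\nabla c_n=Z_n\bG_n\weakto Z\bG=Y\bg$.
\end{proof}

We can now complete the proof of Theorem \ref{th:main}.

\emph{Step 1: proof of \eqref{sol:grad}.}

The set $\{|\bu|=\eta\}$ is null for all but countably many $\eta>0$. For such
an $\eta$, Lemma \ref{lem:weights} applies to $Y_n=\ch_{\{|\bu_n|>\eta\}}$ with
$\kappa=1/\eta$, and gives
\[
\ch_{\{|\bu_n|>\eta\}}\nabla c_n\weakto\ch_{\{|\bu|>\eta\}}\bg.
\]
The left-hand side is bounded pointwise by $\eta^{-1/2}|\bG_n|$, so this weak
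convergence holds in $L^2(Q)^d$. Definition \ref{def:grad} is thus satisfied
with $f_n=c_n$ and $v_n=|\bu_n|$, and $\gradc=\bg$. Moreover
$|\bD(\cdot,\bu)\bg|\le\Lambda|\bu|^{1/2}|\bG|$. By \eqref{sol:pu} and
H\"older's inequality, this function belongs to $L^2(0,T;L^{2q/(q+1)}(\Om))$
for all $q<2$, which proves \eqref{sol:grad}.

\emph{Step 2: proof of \eqref{sol:time} and \eqref{sol:para}.}

By \eqref{hyp:D} and \eqref{cv:ae}, Lemma \ref{lem:weights} also applies to the
entries of $\bD(\cdot,\bu_n)$. Hence
$\bD(\cdot,\bu_n)\nabla c_n\weakto\bD(\cdot,\bu)\bg$ weakly in $L^1(Q)^d$. Fix
a polynomial $\psi$ and $\tau\in[0,T]$, and integrate \eqref{eq:galerkin} over
$(0,\tau)$. Using this convergence, \eqref{cv:c}, Lemma \ref{lem:strong},
\eqref{cv:wells} and $\eps_nw_n\to0$, we obtain
\begin{equation}\label{eq:limit}
\int_\Om\Phi c(\tau)\psi\ud x=\int_\Om\Phi c_0\psi\ud x
+\int_0^\tau\langle L(t),\psi\rangle\ud t,
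\end{equation}
where
\[
\langle L,\psi\rangle=-\int_\Om\big(\bD(x,\bu)\bg-c\bu\big)\cdot\nabla\psi\ud x
+\int_\Om(\hat ca-cb)\psi\ud\nu.
\]
Let $s>4$. Then $s'<4/3$ and $W^{1,s}(\Om)\subset C(\ol\Om)$, so \eqref{sol:c},
\eqref{sol:grad} and \eqref{sol:pu} show that $L\in L^2(0,T;(W^{1,s}(\Om))')$.
Polynomials are dense in $W^{1,s}(\Om)$, because $\Om$ is bounded and
Lipschitz. Hence \eqref{eq:limit} says that
\[
\Phi c(\tau)=\Phi c_0+\int_0^\tau L(t)\ud t\quad\text{in }(W^{1,s}(\Om))',
\text{ for all }\tau\in[0,T].
\]
This gives \eqref{sol:time} and $\partial_t(\Phi c)=L$. Pairing the latter
identity with $\varphi\in L^2(0,T;W^{1,s}(\Om))$ gives \eqref{sol:para}, and
the theorem is proved. \qed

\begin{remark}
This section also handles the vanishing diffusion limit studied in \cite{dt18}.
Let $(p_n,\bu_n,c_n)$ be weak solutions with $\bD$ replaced by
$\bD+\eps_n\Phi\mathbf I$, where now $\eps_n$ is any positive sequence tending
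to $0$. Suppose that they satisfy \eqref{sol:c}, \eqref{sol:pu} and the energy
bound $\int_Q(\eps_n+|\bu_n|)|\nabla c_n|^2\le C$. Then
$\bu_n(t)=\bU(t,c_n(t))$ and $c_n(t)\in H^1(\Om)$ for almost every $t$, and the
extra flux $\eps_n\Phi\nabla c_n$ tends to $0$ in $L^2(Q)^d$. The arguments
above therefore show that a subsequence converges to a solution of \eqref{sol}.
\end{remark}

\appendix

\section{An intrinsic description of the concentration gradient}\label{app:grad}

The field $\bg=\gradc$ of Section \ref{ssec:limit} can be recovered from the
solution, without reference to the approximations.

\begin{proposition}
The solution constructed in Section \ref{sec:proof} satisfies
\begin{equation}\label{eq:intrinsic}
\dive(c\bu)=\bg\cdot\bu\quad\text{and}\quad\curl(c\nabla p)=\bg\wedge\nabla p
\qquad\text{in }\mathcal D'(\omega\times(0,T)).
\end{equation}
These identities determine $\bg$ almost everywhere on $\{\bu\ne0\}$. In
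particular, if $c\in L^2(0,T;H^1_{\mathrm{loc}}(\omega))$, then $\bg=\nabla c$
almost everywhere on $\{\bu\ne0\}$.
\end{proposition}

\begin{proof}
By the product rule, \eqref{eq:intrinsic} holds with
$(p_n,\bu_n,c_n,\nabla c_n)$ in place of $(p,\bu,c,\bg)$. The left-hand sides
converge by Lemma \ref{lem:strong}, since
$|(c_n-c)\nabla p_n|\le C|(c_n-c)\bu_n|$. The right-hand sides converge by
Lemma \ref{lem:weights}, applied to the components of $\bu_n$ and of
$\nabla p_n$.

The difference $\xi$ of two fields that satisfy \eqref{eq:intrinsic} obeys
$\xi\cdot\bu=0$ and $\xi\wedge\nabla p=0$ almost everywhere. Where $\bu\ne0$,
Darcy's law gives $\nabla p\cdot\bu<0$. There the second relation makes $\xi$ a
multiple of $\nabla p$, and the first then gives $\xi=0$. Finally, if
$c\in L^2(0,T;H^1_{\mathrm{loc}}(\omega))$, then $\nabla c$ satisfies
\eqref{eq:intrinsic} by \eqref{est:local} and the product rule.
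\end{proof}

\section{Two classical results}\label{app:tools}

The first is Meyers' estimate \cite{me63}, in the version for Neumann
conditions on a Lipschitz domain due to Gallou\"et and Monier \cite{gm99}; see
also Gr\"oger \cite{gr89}. The proofs in \cite{dt18,fg00} rely on it as well.

\begin{theorem}\label{th:meyers}
Let $\Om$ be a bounded connected Lipschitz open set and let $\lambda\in(0,1]$.
There is $q_0\in(1,2)$, depending only on $\Om$ and $\lambda$, with the
following property. Let $q\in(q_0,2]$, let $\bA$ be a measurable symmetric
matrix field with $\lambda\mathbf I\le\bA\le\lambda^{-1}\mathbf I$, and let
$F\in(W^{1,q'}(\Om))'$ satisfy $\langle F,1\rangle=0$. Then there is a unique
$P\in W^{1,q}_\star(\Om)$ such that
\[
\int_\Om\bA\nabla P\cdot\nabla\psi\ud x=\langle F,\psi\rangle
\qquad\forall\psi\in W^{1,q'}(\Om),
\]
and $\norm{P}_{W^{1,q}(\Om)}\le C\norm{F}_{(W^{1,q'}(\Om))'}$, where $C$
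depends only on $\Om$, $\lambda$ and $q$.
\end{theorem}

The result is usually stated for the exponent $q'\ge2$: the Neumann operator is
an isomorphism from $W^{1,q'}_\star(\Om)$ onto $(W^{1,q}_\star(\Om))'$, with
such a bound on its inverse. Since $\bA$ is symmetric, the form above follows
by transposition. By density, it suffices to test with $\psi\in C^1(\ol\Om)$.

The second is the div--curl lemma of Murat \cite{mu78} and Tartar \cite{ta79};
see also \cite[Chapter 5]{ev90}.

\begin{theorem}\label{th:divcurl}
Let $B\subset\RR^d$ be a ball, and let $\bz_n\weakto\bz$ and $\by_n\weakto\by$
weakly in $L^2(B)^d$. If $(\dive\bz_n)$ and the entries of $(\curl\by_n)$ are
relatively compact in $H^{-1}(B)$, then $\bz_n\cdot\by_n\to\bz\cdot\by$ in
$\mathcal D'(B)$.
\end{theorem}

\end{document}
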